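\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cB}{{\cal B}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title{Nonlinear Preheating Without Black Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\bf We prove that preheating after $\lambda\phi^4$ inflation never leads to
gravitational collapse in an expanding, periodic, plane-symmetric universe. The
proof uses the full Einstein equations and allows inhomogeneities of any size.
The spacetime is future geodesically complete and has no event horizon, and the
inflaton and the curvature decay uniformly to zero. If $\beta$ is the scale
factor of the symmetry planes, their expansion rate is $O(\beta^{-3/2})$ and the
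spatially averaged curvature is $O(\beta^{-3})$. Both exponents are optimal in
this class of solutions. Completeness and a uniform curvature bound also hold
for any number of fields with a nonnegative polynomial potential whose leading
part is positive definite.}
\end{abstract}

When inflation ends, parametric resonance can break the oscillating inflaton
into large inhomogeneities \cite{preheat}. These gravitate, so one must ask
whether this period of {\em preheating\/} produces black holes.

The question calls for the nonlinear Einstein equations. Parry and Easther
\cite{pe,ep} integrated them in planar symmetry for $V=\lambda\phi^4/4$. They
monitored the Weyl tensor and saw no sign of collapse to ``black walls'' during
their runs. Three-dimensional simulations have since found no black holes in one
model \cite{gt} and black hole formation in another \cite{acg}. (See \cite{acl}
for a review.) A simulation, however, follows particular data for a finite time.

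Rigorous results are available in neighboring cases. For oscillating fields the
late-time behavior of homogeneous solutions is known \cite{homog}. Small
perturbations of homogeneous solutions are controlled for potentials with a
positive minimum and for certain exponential potentials \cite{small}. For large
data with symmetry, completeness is known when $V=0$ \cite{teg}, and the
expansion has been studied when $V$ lies between two positive constants
\cite{ws}. The closest result is due to Radermacher \cite{rad}. She proved that
$T^2$-symmetric solutions with one field and any smooth $V\geq0$ exist for all
future areal time, and she obtained asymptotics and completeness in Gowdy
symmetry when $V$ is a positive constant. Existence for all areal time does not
by itself exclude unbounded curvature, or a singularity reached in finite proper
time. We exclude both for the quartic model. To our knowledge this is the first
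large-data completeness and decay theorem for an inhomogeneous cosmology with an
oscillating inflaton.

We set $8\pi G=1$ and rescale lengths so that $\lambda=1$. Let
$\Phi\in\mathbb R^n$ be a set of canonical, minimally coupled fields with a
smooth potential $V\geq0$. Space is a three-torus. As in \cite{ep}, we start
from a slice on which the planes have $\beta=1$ and are expanding. With
$N=\ln\beta$ as the time coordinate, the metric is
\be\label{metric}
ds^2=\frac{dN^2}{H^2(N,z)}-b^2(N,z)\,dz^2-e^{2N}(dx^2+dy^2),
\ee
and $H$ is the local expansion rate of the planes. We write
$\dot f=H\partial_Nf$, $f_l=b^{-1}\partial_zf$, $dl=b\,dz$, and
\[
K=\tfrac12(|\dot\Phi|^2+|\Phi_l|^2),\qquad \rho=K+V,\qquad
\theta=\dot b/b,\qquad \sigma=H_l/H .
\]
The standard field equations in areal time (see e.g.\ \cite{teg,rad}) become
\begin{gather}
2H\theta=\rho-H^2,\qquad 2\dot H=V-K-3H^2,\qquad
2H_l=-\dot\Phi\cdot\Phi_l,\label{einstein}\\
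\ddot\Phi+(\theta+2H)\dot\Phi-\Phi_{ll}+\sigma\Phi_l+\nabla V=0.\label{wave}
\end{gather}
The last equation in (\ref{einstein}) is a constraint, which the evolution
preserves. By {\em data\/} we mean any smooth periodic $\Phi$, $\dot\Phi$, $H>0$
and $b>0$ that satisfy it at $N=0$. We denote by $|{\rm Riem}|$ the largest
absolute value of a curvature component in the orthonormal frame of
(\ref{metric}), and by $\langle\,\cdot\,\rangle$ the volume average at fixed
$N$. All statements refer to the region $N\geq0$.

\head{Theorem 1.} {\em Let $V=\phi^4/4$, where $\phi$ is one component of $\Phi$
and any other components are free massless fields. For all data:

(a) The solution exists for all $N\geq0$ and $|{\rm Riem}|$ is uniformly
bounded. Every timelike or null geodesic is future complete, and the universal
cover contains no closed trapped surface of any shape.

(b) After a finite $N$, we have $|\phi|<8/5$ and $H<2$ everywhere. At late times
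$|{\rm Riem}|$ is bounded by a constant independent of the data.}

\head{Theorem 2.} {\em Let $V=\phi^4/4$ with $\phi$ the only field. For all
data, as $\beta\to\infty$,
\[
\max H=O(\beta^{-3/2}),\qquad \max|\phi|=O(\beta^{-3/4}),
\]
\[
\max|{\rm Riem}|=O(\beta^{-1}),\qquad
\langle|{\rm Riem}|\rangle=O(\beta^{-3}).
\]
The causal future of every event contains an entire slice of constant $N$, so no
observer has an event horizon.}

\head{Theorem 3.} {\em Part (a) of Theorem 1 holds for any $n$ and any
nonconstant polynomial $V\geq0$ whose highest-degree part is positive for
$\Phi\neq0$.}
\medskip

The proof has two stages. A maximum principle along light rays first forces
$|\phi|$ below $8/5$. Since $8/5<\sqrt3$, a corrected energy is monotone from
then on, and this gives decay. The general methods are borrowed: light-cone
estimates in areal time \cite{bcim,rad}, invariant regions \cite{ccs}, energies
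with lower-order corrections \cite{corr}, and the virial relation for an
oscillating field \cite{turner}. The new ingredients are the particular region
(\ref{region}) and the functionals in (\ref{lyap}) and (\ref{Q}).

We begin with the equations along light rays. Let $L_\pm f=\dot f\pm f_l$ and
$U_\pm=L_\pm\Phi$, so that $L_\pm N=H$ and $K=(|U_+|^2+|U_-|^2)/4$. Using the
commutator $(f_l)^{\textstyle\cdot}=(\dot f)_l-\theta f_l-\sigma\dot f$, we find
from (\ref{einstein}) and (\ref{wave}) that
\be\label{null}
2L_\pm H=V-3H^2-\tfrac12|U_\pm|^2,\qquad
L_\mp U_\pm=-\Gamma_\mp U_\pm-HU_\mp-\nabla V,
\ee
where
\be\label{Gamma}
\Gamma_\pm=H+\theta\mp\sigma=\frac{H^2+V+\frac12|U_\pm|^2}{2H}
\geq\max\Big\{\frac H2,\ \sqrt{V+\tfrac12|U_\pm|^2}\Big\}.
\ee
The second lower bound is the key point: the damping is large wherever the
potential or the counter-propagating wave is large, whatever the value of $H$.
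If $|\nabla V|\leq k\sqrt V$, the Cauchy--Schwarz inequality gives
$H|U_\mp|+|\nabla V|\leq\Gamma_\mp\sqrt{2H^2+k^2}$. Hence, where $U_\pm\neq0$,
\be\label{grad}
L_\mp|U_\pm|\leq-\Gamma_\mp\Big(|U_\pm|-\sqrt{2H^2+k^2}\Big).
\ee
For the quartic potential we may take $k=2|\phi|$.

These quantities control the whole curvature. The Ricci tensor is fixed by the
stress tensor. By symmetry the Weyl tensor is purely electric and has one
independent frame component. Up to sign, this is the $xyxy$ Riemann component
$H^2$ minus its Ricci part $V/3+U_+\cdot U_-/6$. Thus
\be\label{weyl}
C^2\equiv C_{\mu\nu\gamma\delta}C^{\mu\nu\gamma\delta}
=12\Big(H^2-\frac V3-\frac{U_+\cdot U_-}6\Big)^2,\qquad
|{\rm Riem}|\leq{\rm const}\,(H^2+\rho).
\ee

We also need the following integrals over one period in $z$:
\[
\ell=\int dl,\quad P=\int H\,dl,\quad \cK=\int\frac KH\,dl,\quad
\cV=\int\frac VH\,dl,\quad \cB=\int\frac{U_+\cdot U_-}H\,dl .
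\]
Put $S=\cK+\cV$, and note that $|\cB|\leq2\cK$. The quantity $P$ is the length
of the box in Hubble units. With a prime for $d/dN$, we have
$(\int f\,dl)'=\int(\dot f+\theta f)H^{-1}dl$. The field equations give
\begin{gather*}
\dot H+\theta H=V-2H^2,\qquad \theta H-\dot H=K+H^2,\\
\dot\rho=-2\theta K-2H|\dot\Phi|^2+H^2\big(\dot\Phi\cdot\Phi_l/H^2\big)_l ,
\end{gather*}
and therefore
\be\label{PS}
P'=\cV-2P,\qquad S'=\cV-\cB,\qquad
\ell'=\frac12\int\frac\rho{H^2}\,dl-\frac\ell2 .
\ee
The constraint implies $|\sigma|\leq K/(2H)$. On a circle, the oscillation of
$\ln H$ is then at most $\frac12\int|\sigma|\,dl\leq S/4$. It follows that
\be\label{harnack}
e^{-S/4}\frac P\ell\leq H\leq e^{S/4}\frac P\ell,\qquad
e^{-S/4}\frac S{2P}\leq(\ln\ell)'+\frac12\leq e^{S/4}\frac S{2P}.
\ee

Our first lemma reduces part (a) to a bound on the potential. For one field its
existence statement is contained in \cite{rad}.

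\head{Lemma 1.} {\em Suppose that $V\leq V_0$ and $|\nabla V|\leq k\sqrt V$,
with constants $V_0$ and $k$, for as long as the solution exists. Then the
conclusions of Theorem 1(a) hold.}

\head{Proof.} The inequality $\partial_NH^2\leq V_0-3H^2$ bounds $H$. Then
(\ref{grad}) bounds $U_\pm$, and (\ref{weyl}) bounds the curvature, uniformly in
$N$.

Suppose the solution existed only on a bounded interval of $N$. We have
$S'\leq2S$ and $P'\geq-2P$, so $S$ and $1/P$ are bounded there. By
(\ref{harnack}), so are $\ell$ and $1/H$. Integration in $N$ then bounds $\Phi$,
$b$ and $1/b$. The derivatives $\partial_z\Phi$ and $\partial_zH$ are bounded
too, the latter by the constraint. Since $\partial_N\ln(Hb)=V/H^2-2$, the
characteristic speed $1/(Hb)$ has a bounded $z$ derivative. Differentiating
(\ref{null}) now gives linear transport equations for $\partial_zU_\pm$ with
bounded coefficients and sources. Thus $(\Phi,U_\pm,\ln H,\ln b)$ stays bounded
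in $C^1$. A smooth solution of a quasilinear symmetric hyperbolic system
continues as long as its $C^1$ norm is bounded \cite{majda}, so the solution
exists for all $N\geq0$.

Consider a future-directed causal geodesic with affine parameter $\tau$, which
we take to be proper time if the geodesic is timelike. Let $E=N_\tau/H$ and
$p=bz_\tau$, and let $j$ be the magnitude of its conserved transverse momentum.
Then $0\leq E^2-p^2\leq1+j^2$. The geodesic equation reads
\[
N_{\tau\tau}=\dot HE^2+2H_lEp-H\theta p^2-H^2j^2/\beta^2 .
\]
Substituting (\ref{einstein}), we obtain
\[
\frac{\beta_{\tau\tau}}\beta=\frac{(E^2-p^2)(V-H^2)}2-\frac{H^2j^2}{\beta^2}
-\frac18\sum_\pm(E\pm p)^2|U_\pm|^2\leq\frac{(1+j^2)V_0}2 .
\]
So $\beta$ cannot diverge at finite $\tau$. The slices are compact, so
$\beta\to\infty$ on every future-inextendible causal curve. The geodesic is
therefore complete.

Penrose's theorem \cite{penrose} states that a spacetime with a noncompact
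Cauchy surface, the null energy condition and a closed trapped surface is future
null incomplete. The universal cover has the first two properties and is future
complete, so it has no closed trapped surface.\done

To bound $\phi$ we need an elementary inequality. Define
$h(M)=\max\{2,M^2/3\}$.

\head{Lemma 2.} {\em Let $8/5\leq M\leq M_0$, $h=h(M)$, $0<H\leq h$,
$|\phi|\leq M$, $V=\phi^4/4$ and $G=h(M-\phi)$. If $B\leq G$ and
$\Gamma\geq(H^2+V+B^2/2)/(2H)$, then
\[
F\equiv\Gamma G+\phi^3-(h-H)B\geq\delta\,(H+V),
\]
where $\delta>0$ depends only on $M_0$.}

\head{Proof.} Both $H$ and $V$ are bounded, $\Gamma\geq H/2$, and
$\Gamma\geq\sqrt{V+B^2/2}$. It is therefore enough to show in each case that
$F\geq c\,\Gamma$ or $F\geq c$, with $c=c(M_0)>0$. Put $a=M-\sqrt2>0.185$.

(i) Let $\phi\leq0$. By Cauchy--Schwarz,
$|\phi|^3+h|B|\leq\Gamma\sqrt{4\phi^2+2h^2}$, so
\[
F\geq\Gamma\big(G-\sqrt{4\phi^2+2h^2}\big).
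\]
The bracket is positive because $G^2\geq h^2\phi^2+h^2M^2$, $h\geq2$ and
$M^2>2$. By compactness it has a positive lower bound.

(ii) Let $0\leq\phi\leq a$. Since $h|B|\leq\sqrt2h\Gamma$, we have
$F\geq\Gamma h(a-\phi)+\phi^3$. One of $a-\phi$ and $\phi$ is at least $a/2$.

(iii) Let $\phi\geq a$ and $B\leq0$. Then $F\geq a^3$.

(iv) Let $\phi\geq a$ and $0\leq B\leq G$. The arithmetic--geometric mean
inequality, applied to $\Gamma G+HB$, gives
\[
F\geq\sqrt{G(G+2B)(V+B^2/2)}-hB+\phi^3 .
\]
If $3V\geq h^2$, the root is at least $B\sqrt{3V}\geq hB$, and $F\geq a^3$. If
$3V<h^2$, we drop $V$ from the root and use $G(G+2B)\geq(G+B/\sqrt2)^2$. Then
\[
F\geq\frac{B^2}2-\frac{h(\phi-a)}{\sqrt2}B+\phi^3
\geq\phi^3-\frac{h^2(\phi-a)^2}4\geq\phi^3\Big(1-\frac{h^2}{27a}\Big),
\]
where the last step uses $27a(\phi-a)^2\leq4\phi^3$. For $M\leq\sqrt6$ we have
$h^2=4$ and $27a>4.9$. For $M>\sqrt6$ we have $a>1$, and $3V<h^2$ gives
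$M-\sqrt2\leq\phi<0.63M$. This forces $M<3.83$ and $h<5$. In both cases
$h^2/(27a)\leq25/27$, so $F\geq2a^3/27$.\done

\head{Proof of Theorem 1.} Write $u_\pm=L_\pm\phi$. Choose $M_0\geq8/5$ so large
that the data satisfy $H<h(M_0)$, $|\phi|<M_0$ and $|\phi+u_\pm/h(M_0)|<M_0$.
For small $\epsilon>0$ let
\[
M(N)=\max\{8/5,\ M_0-\epsilon N/2\},\qquad h=h(M(N)).
\]
We claim that
\be\label{region}
H<h,\qquad|\phi|<M,\qquad|h\phi+u_\pm|+\epsilon H<hM
\ee
for as long as the solution exists. These inequalities hold initially if
$\epsilon$ is small. Consider the first $N$ at which one of them becomes an
equality somewhere. All of them hold weakly on that slice. The left derivatives
$M'$ and $h'$ are $O(\epsilon)$, with constants depending only on $M_0$. By the
symmetries $\phi\to-\phi$ and $z\to-z$ there are three cases.

If $H=h$, then $\partial_NH\leq(M^4/4-3h^2)/(2h)\leq-3h/8<h'$ for small
$\epsilon$.

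If $\phi=M$, the third inequality gives $u_\pm\leq-\epsilon H$. Hence
$\partial_N\phi\leq-\epsilon<M'$.

In the last case $Z\equiv u_++\epsilon H-h(M-\phi)$ vanishes. Lemma 2 applies
with $B=u_-$ and $\Gamma=\Gamma_-$. From (\ref{null}) and the identity
$H\Gamma_-+L_-H=V-H^2$,
\[
L_-Z=-F+\epsilon(V-H^2)-H\big[h'(M-\phi)+hM'\big]
\leq\big(O(\epsilon)-\delta\big)(H+V),
\]
which is negative for small $\epsilon$.

In each case a quantity reaches zero from below while strictly decreasing. This
is impossible, so (\ref{region}) persists. In particular $|\phi|<M_0$, and Lemma
1 gives (a). For $N\geq2M_0/\epsilon$ we have $M=8/5$ and $h=2$. Then
(\ref{grad}) and $\Gamma_\mp/H\geq1/2$ give
$\limsup_{N\to\infty}\max|U_\pm|\leq\sqrt{8+4(8/5)^2}$. With (\ref{weyl}) this
proves (b).\done

\head{Proof of Theorem 2.} Define $\Pi=\int\phi\dot\phi\,dl$ and
$J=\int H\phi^2\,dl$. Equation (\ref{wave}), the relation $\phi\,dV/d\phi=4V$
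and an integration by parts give
\be\label{virial}
\Pi'=\cB-4\cV-2\Pi,\qquad J'=2\Pi-2J+\int\frac{\phi^2V}H\,dl .
\ee
When these are added to $S'=\cV-\cB$, the indefinite terms $\cB$ and $\Pi$
cancel:
\be\label{lyap}
\Lambda\equiv S+\Pi+J,\qquad \Lambda'=-\int(3-\phi^2)\frac VH\,dl-2J .
\ee
Since $|\phi\dot\phi|\leq\dot\phi^2/(4H)+H\phi^2$, we have
$S/2\leq\Lambda\leq2S+2J$. By Theorem 1(b), $\Lambda'\leq-\frac{11}{25}\cV$ for
large $N$. Thus $\Lambda$ tends to a limit $\Lambda_\infty\geq0$, $S$ is
bounded, and $\int^\infty\cV\,dN<\infty$. From $P'=\cV-2P$ we get $P\to0$, and
hence $J\to0$. We now show that
\be\label{key}
\frac{P+S}\ell=O(\beta^{-3/2}),\qquad\frac{(P+S)^2}\ell=O(\beta^{-9/4}).
\ee

If $\Lambda_\infty>0$, then $S$ stays away from zero at late times. By
(\ref{harnack}), $(\ln\ell)'\to\infty$. So $\ell$ grows faster than any power of
$\beta$, and (\ref{key}) follows.

Suppose instead that $\Lambda_\infty=0$, so that $S\to0$. We first show that
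$\max|\phi|\to0$. Once $e^{-S/4}\geq3/4$, equations (\ref{PS}) and
(\ref{harnack}) and the inequality $S\geq\cV$ give
\[
\Big(\ln\frac P{\ell^2}\Big)'\leq-1+\frac{\cV}{4P}=-\frac12+\frac14(\ln P)' .
\]
Hence $P/\ell^2\to0$, and
$\min V\leq\cV\max H/\ell\leq e^{S/4}SP/\ell^2\to0$. Also
\[
(\max\phi-\min\phi)^2\leq\Big(\frac12\int|\phi_l|\,dl\Big)^2\leq\frac{PS}2\to0 .
\]
So $\phi\to0$ uniformly. Now consider a second combination, for which (\ref{PS})
and (\ref{virial}) give
\be\label{Q}
Q\equiv P+\frac\Pi5+\frac S{15},\qquad
Q'+2Q=\frac25\cV+\frac2{15}(\cB+\cK)\leq\frac25S .
\ee
We have $|\Pi|\leq(P+S)\max|\phi|$. For large $N$, therefore,
$Q\geq\frac9{10}(P+S/15)$ and $e^{-S/4}\geq\frac9{10}$. With $s=S/P\geq0$, it
follows that
\[
(\ln Q)'\leq-2+\frac49\,\frac s{1+s/15},\qquad
(\ln\ell)'\geq-\frac12+\frac9{20}\,s .
\]
Since $4/9<9/20$, we get $(\ln(Q/\ell))'\leq-3/2$. Maximizing over $s$, we also
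get
\[
\Big(\ln\frac{Q^2}\ell\Big)'\leq
-\frac72+15\Big(\sqrt{\frac89}-\sqrt{\frac9{20}}\Big)^2<-\frac94 .
\]
This proves (\ref{key}) in the second case.

By (\ref{harnack}) and (\ref{key}), $\max H=O(\beta^{-3/2})$. Since
$\int\rho\,dl\leq S\max H\leq e^{S/4}SP/\ell$, we also have
\[
\int\rho\,dl=O(\beta^{-9/4}),\qquad\langle\rho\rangle=O(\beta^{-3}).
\]
The second estimate gives $\min|\phi|=O(\beta^{-3/4})$. The first bounds the
oscillation of $\phi^3$, because $|(\phi^3)_l|\leq6\rho$. Together they give
$\max|\phi|=O(\beta^{-3/4})$.

Choose $A$ so that $\sqrt{2H^2+4\phi^2}\leq Ae^{-3N/4}$. By (\ref{grad}), along
the integral curves of $L_\mp$,
\[
\frac{d|u_\pm|}{dN}\leq-\frac12\big(|u_\pm|-Ae^{-3N/4}\big)
\]
whenever the bracket is positive. The function $A_1(2e^{-N/2}-e^{-3N/4})$ is an
upper barrier if $A_1$ exceeds both $2A$ and the initial maximum of $|u_\pm|$.
So $\max|u_\pm|=O(\beta^{-1/2})$. Both curvature estimates now follow from
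(\ref{weyl}).

Finally, follow the two rays that leave an event in the $\pm z$ directions. Let
$Y$ be $\int H\,dl$ over the interval between them, with $z$ unwrapped. Each
endpoint moves at coordinate speed $1/(Hb)$, and $\partial_N(Hb)\geq-2Hb$. Hence
$Y'\geq2-2Y$, and $\liminf Y\geq1$. Since $P\to0$, the interval eventually
covers a full period. The transverse coordinate speed of light, $1/(H\beta)$,
tends uniformly to infinity, so a signal can then reach every $x$ and $y$ as
well.\done

For general polynomials we use a variant of (\ref{region}) in which $h$ depends
on the fields.

\head{Proof of Theorem 3.} A smooth $V\geq0$ satisfies $|\nabla V|\leq k\sqrt V$
on each bounded set. Indeed,
$0\leq V(\Phi-\nabla V/D)\leq V-|\nabla V|^2/(2D)$ there if $D$ is large. By
Lemma 1 it is therefore enough to bound $\Phi$.

For large $|\Phi|$ we have $\Phi\cdot\nabla V\geq V$, while $V\to\infty$ and
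$|\nabla V|/V\to0$. Put $h=(V+c^2)^{1/2}$, with $c$ so large that $H<h$
initially and $|\nabla h|\leq h/4$ on all of $\mathbb R^n$. Where $H=h$,
equation (\ref{null}) gives $L_+(H-h)\leq-h^2+|\nabla h|^2<0$. So $H<h$ always.

Let $\xi_\pm=\Phi+U_\pm/h$, and take $M$ larger than the initial values of
$|\Phi|$ and $|\xi_\pm|$. Since $L_+\Phi=h(\xi_+-\Phi)$, we have $|\Phi|<M$ as
long as $|\xi_\pm|<M$. Suppose that $|\xi_+|$, say, is the first to reach $M$.
With $w=\xi_+-\Phi$ and $\tilde\Gamma=\Gamma_-+U_-\cdot\nabla\ln h$, equation
(\ref{null}) becomes
\[
L_-\xi_+=(1-H/h)\,U_--\tilde\Gamma w-\nabla V/h .
\]
At the point in question, $|\xi_-|\leq M$ and $|\Phi|\leq M$ imply
$\xi_+\cdot U_-\leq h\,\xi_+\cdot w$ and $\xi_+\cdot w\geq|w|^2/2$. Moreover,
\[
\tilde\Gamma+H\geq\frac{3H}2+\frac V{2H}+\frac{|U_-|^2}{4H}-\frac{|U_-|}4
\geq\frac{23H}{16}+\frac V{2H}\geq\sqrt{\frac{23V}8}.
\]
Fix $r$, independently of $M$, so that $\sqrt{23V/8}\geq3h/2$,
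$\Phi\cdot\nabla V\geq V$ and $|\nabla V|<V$ for $|\Phi|\geq r$. If
$|\Phi|\geq r$, then
\[
\xi_+\cdot L_-\xi_+\leq-\frac h4|w|^2+\frac{|w||\nabla V|-V}h
\leq\frac{|\nabla V|^2}{h^3}-\frac Vh<0 .
\]
If $|\Phi|\leq r$, we use $|U_-|\leq\sqrt2\,\Gamma_-$,
$\tilde\Gamma\geq\Gamma_-/2$ and $|\nabla V|\leq k\Gamma_-$, where $k$ depends
on $r$ but not on $M$. Since $\xi_+\cdot w\geq M(M-r)$, for $M>r$ we get
\[
\xi_+\cdot L_-\xi_+\leq M\Gamma_-\Big(\sqrt2+\frac kc-\frac{M-r}2\Big).
\]
This is negative if $M$ was chosen large enough. In both cases $|\xi_+|$ is
strictly decreasing, which is a contradiction. Hence $|\Phi|<M$ always.\done

Theorem 3 covers $m^2\phi^2/2$, the double well, and the two-field resonance
model $\lambda\phi^4/4+g^2\phi^2\chi^2/2+\lambda_\chi\chi^4/4$ with
$\lambda_\chi>0$ and any $g$. The multi-mode simulations of \cite{ep} added a
free massless field in order to solve the constraints. Theorem 1 includes that
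field, but we have proved Theorem 2 only without it. Planar symmetry is
essential throughout, and we make no claim about collapse in three dimensions.

The exponents $3/2$ and $3$ in Theorem 2 cannot be raised for all data. The
Kasner solution $\phi=0$ has $H\propto\beta^{-3/2}$ and $C^2=12H^4$, and so
attains both. We do not claim that the other two exponents are optimal.

We return, finally, to the Weyl tensor. The evidence against black walls in
\cite{pe} was that the ratio of the spatial averages of $C^2$ and of the squared
Ricci scalar $R^2$ stopped growing. Theorem 2 controls the numerator and the
denominator separately. On slices of constant $\beta$, both $C^2$ and $R^2$ are
$O(\beta^{-2})$ at every point and $O(\beta^{-4})$ on average. However strongly
resonance amplifies the inhomogeneity, planar $\lambda\phi^4$ preheating never
forms a black wall.

\end{document}
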